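\documentclass{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\I}{\tilde{\bf I}_p^f}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Borderline gradient continuity]{A short proof of borderline gradient continuity for fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Daskalopoulos, Kuusi and Mingione that solutions of fully nonlinear elliptic equations with small BMO coefficients and $L(n,1)$ data are continuously differentiable. The same argument yields their gradient potential estimates.
\end{abstract}

\maketitle

\section{Introduction}

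This paper concerns the interior differentiability of viscosity solutions of
\begin{equation}\label{eq}
F(x,D^2u)=f
\end{equation}
in an open set $\Omega\subset\R^n$, $n\ge2$. For the Poisson equation, a theorem of Stein \cite{St} implies that $Du$ is continuous when $f$ lies in the Lorentz space $L(n,1)$. Daskalopoulos, Kuusi and Mingione \cite{DKM} proved that this remains true for \eqref{eq}. We derive their theorem from one decay inequality for $u$ itself and the Weierstrass $M$-test.

The hypotheses are those of \cite{DKM}. The operator $F$ is measurable in $x$, and for all symmetric matrices $X,Y$ it satisfies
\begin{equation}\label{ell}
F(x,0)=0,\qquad \PP^-(X-Y)\le F(x,X)-F(x,Y)\le\PP^+(X-Y).
\end{equation}
Here $0<\lambda\le\Lambda$, and the Pucci operators are
\[
\PP^+(X)=\max_{\lambda I\le A\le\Lambda I}\operatorname{tr}(AX),\qquad \PP^-(X)=-\PP^+(-X).
\]
No convexity is assumed. We take $f\in L^p(\Omega)$, extended by zero, with $n_E<p<\infty$, where $n_E=n_E(n,\lambda,\Lambda)\in[n/2,n)$ is Escauriaza's exponent \cite{E}. The dependence on $x$ is measured by
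\[
\omega(R):=\sup_{B,\,Y}\ \fint_B\frac{|F(x,Y)-(F)_B(Y)|}{|Y|}\,dx,
\qquad (F)_B(Y):=\fint_BF(x,Y)\,dx,
\]
where $Y\ne0$ and $B\subset\Omega$ is any ball of radius at most $R$. One says that $F$ has \emph{$\theta$-BMO coefficients} if $\omega(R_\theta)\le\theta$ for some $R_\theta>0$. The main result is \cite[Theorem 1.1]{DKM}.

\begin{theorem}[Lorentz space regularity]\label{lorentz}
There is $\theta=\theta(n,\lambda,\Lambda)\in(0,1)$ with the following property. Let $u$ be an $L^p$-viscosity solution of \eqref{eq}, $p>n_E$. If $F$ has $\theta$-BMO coefficients and $f\in L(n,1)$, that is,
\[
\int_0^\infty|\{|f|>t\}|^{1/n}\,dt<\infty,
\]
then $u\in C^1(\Omega)$.
\end{theorem}

The proof in \cite{DKM} works with the mean oscillation of $Du$, and so starts from the $W^{1,q}$ estimates of \'Swi\c ech \cite{S}; the same holds for the extension in \cite{PW}. It then passes through a potential estimate, local boundedness of $Du$, VMO regularity, convergence of averages, and a bound for the potential by rearrangements.

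The simplest alternative we know is the method of Adimurthi and Banerjee \cite{AB}, written for the boundary problem and under a stronger condition on the coefficients. They observed that Caffarelli's approximation by affine functions \cite{C} makes the $W^{1,q}$ estimates unnecessary. After rescaling to small data, they build an auxiliary Dini modulus by discrete convolution and construct affine approximations whose errors obey this modulus. The Lorentz condition enters through the potential and the rearrangement bound of \cite{DKM}. Related pointwise schemes appear in \cite{T,LWZ}, and an affine excess is used for nonlocal equations in \cite{ZMZ}.

We keep Caffarelli's compactness argument and drop the rest of this apparatus. Set
\[
E(x,r):=\frac1r\min_{a\in\R^n}\ \osc_{y\in B_r(x)}\bigl(u(y)-a\cdot y\bigr),
\qquad
\Phi(x,r):=r\Bigl(\fint_{B_r(x)}|f|^p\,dy\Bigr)^{1/p}.
\]
Compactness gives $E(x,\sigma r)\le\frac12E(x,r)+c\,\Phi(x,r)$ for a fixed $\sigma<1$, with no smallness condition on $u$ or $f$. For $f\in L(n,1)$ and $p<n$, one can take the supremum over $x$ \emph{before} summing over scales. The problem then reduces to a recursion for one sequence of numbers, whose summability makes the difference quotients of $u$ converge uniformly. Existence and continuity of $Du$ are thus obtained together. The proof needs no gradient estimate for \eqref{eq}, no auxiliary modulus, no sequence of Taylor approximations, no potentials and no rearrangements.

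The individual devices are classical, and the contribution lies in how they are combined. The excess $E$ is of Campanato type, and the absorption of a summed decay inequality is as in \cite{DKM}. Uniformity in $x$ at each scale is implicit in the rearrangement bound of \cite{DKM}. Telescoping difference quotients is familiar from the theory of second differences \cite{Z}, and testing $L(n,1)$ on characteristic functions is standard.

Used at a single point, the same decay inequality gives the potential estimates \cite[Theorems 1.2 and 1.3]{DKM}, the first in a slightly stronger form. They involve the modified Riesz potential
\[
\I(x,r):=\int_0^r\Bigl(\fint_{B_\varrho(x)}|f|^p\,dy\Bigr)^{1/p}d\varrho .
\]

\begin{theorem}[Gradient potential estimate]\label{pot}
There are $\theta\in(0,1)$ and $c\ge1$, depending only on $n,p,\lambda,\Lambda$, with the following property. Let $u$ be an $L^p$-viscosity solution of \eqref{eq}, let $B_r(x)\subset\Omega$, and assume $\omega(r)\le\theta$. If $\I(x,r)<\infty$, then $u$ is differentiable at $x$ and
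\begin{equation}\label{potosc}
|Du(x)|\le c\,\I(x,r)+\frac cr\osc_{B_{r/2}(x)}u .
\end{equation}
Consequently, if $q>n$ and $x$ is a Lebesgue point of the weak gradient, then
\begin{equation}\label{potq}
|Du(x)|\le c\,\I(x,r)+c_q\Bigl(\fint_{B_r(x)}|Du|^q\,dy\Bigr)^{1/q},
\end{equation}
where $c_q$ depends also on $q$.
\end{theorem}

When $F$ does not depend on $x$, we have $\omega\equiv0$ and there is no restriction on $r$.

\begin{theorem}[Gradient continuity via potentials]\label{cont}
Let $u$ and $\theta$ be as in Theorem \ref{pot}. If $F$ has $\theta$-BMO coefficients and $\I(x,r)\to0$ uniformly in $x$ as $r\to0$, then $u\in C^1(\Omega)$. Moreover, for open sets $\Omega'\Subset\Omega''\Subset\Omega$, for $\delta\in(0,1]$, and for $x_1,x_2\in\Omega'$ with $d:=|x_1-x_2|>0$,
\begin{equation}\label{modulus}
|Du(x_1)-Du(x_2)|\le c\,\|Du\|_{L^\infty(\Omega'')}\,d^{\alpha(1-\delta)}+c\max_{i=1,2}\I(x_i,4d^\delta).
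\end{equation}
Here $\alpha=\alpha(n,\lambda,\Lambda)\in(0,1)$ and $c=c(n,p,\lambda,\Lambda,R_\theta,\Omega',\Omega'')$.
\end{theorem}

Section 2 lists the results we quote and proves the decay inequality. Section 3 proves Theorem \ref{lorentz} and then the two potential estimates, which are not needed for it. We write $B_r=B_r(0)$, and $E_v$ for the excess of a function $v$ other than $u$. The constant $c$ may change from line to line and depends only on $n,p,\lambda,\Lambda$ unless stated otherwise.

\section{Preliminaries}

\subsection{Known results}
Following \cite{CCKS}, a continuous function $u$ is an $L^p$-viscosity subsolution of \eqref{eq} if
\[
\operatorname*{ess\,lim\,sup}_{x\to z}\ \bigl(F(x,D^2\varphi(x))-f(x)\bigr)\ge0
\]
whenever $\varphi$ is of class $W^{2,p}$ near $z$ and $u-\varphi$ has a local maximum at $z$. It is a supersolution if $-u$ is a subsolution for the operator $-F(x,-X)$ and the datum $-f$. It is a solution if it is both.

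We quote three facts. None of them is a gradient estimate for an equation with variable coefficients or a source term.

\begin{theorem}\label{tools}
Let $n_E<p<\infty$.
\begin{enumerate}
\item[(a)] For every ball $B$ and every $g\in L^p(B)$ there is a unique $\psi\in W^{2,p}_{\rm loc}(B)\cap C(\overline B)$ with $\PP^+(D^2\psi)=g$ a.e.\ in $B$ and $\psi=0$ on $\partial B$. It satisfies $\|\psi\|_{L^\infty(B)}\le c\|g\|_{L^p(B)}$, where $c$ depends also on the radius of $B$.
\item[(b)] If $u$ is a bounded $L^p$-viscosity solution of \eqref{eq} in $B_1$ and $\varrho<1$, then
\[
\|u\|_{C^{0,\beta}(B_\varrho)}\le c\bigl(\|u\|_{L^\infty(B_1)}+\|f\|_{L^p(B_1)}\bigr),
\]
where $\beta=\beta(n,p,\lambda,\Lambda)>0$ and $c$ depends also on $\varrho$.
\item[(c)] If $G=G(X)$ satisfies \eqref{ell} and $h$ is a bounded viscosity solution of $G(D^2h)=0$ in $B_1$, in the usual sense of $C^2$ test functions, then
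\[
\|h\|_{C^{1,\alpha_0}(B_{1/2})}\le c\|h\|_{L^\infty(B_1)},
\]
where $\alpha_0>0$ and $c$ depend only on $n,\lambda,\Lambda$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Corollary 3.10]{CCKS}, which rests on \cite{C,E}. Part (b) is the Krylov--Safonov estimate for $L^p$ data; see \cite{E} and \cite[Proposition 2.6]{KT}. Part (c) is \cite[Corollary 5.7]{CC}.

Choosing $a=Dh(0)$ in the definition of the excess, we can fix $\sigma=\sigma(n,\lambda,\Lambda)\in(0,1/2)$ so that every $h$ as in (c) satisfies
\begin{equation}\label{sigma}
E_h(0,\sigma)\le\tfrac14\|h\|_{L^\infty(B_1)}.
\end{equation}

\subsection{The decay inequality}
The next proof is Caffarelli's compactness argument \cite{C}. We identify the limit equation with correctors, as in \cite[Theorem 3.8]{CCKS}. Only quadratic test functions occur, so the oscillation of $F$ is needed for one matrix at a time, which is exactly what $\omega$ controls.

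\begin{lemma}\label{decay}
There are $\theta\in(0,1)$ and $c\ge1$, depending only on $n,p,\lambda,\Lambda$, such that every $L^p$-viscosity solution of \eqref{eq} satisfies
\begin{equation}\label{dec}
E(x,\sigma r)\le\tfrac12E(x,r)+c\,\Phi(x,r)
\end{equation}
whenever $B_r(x)\Subset\Omega$ and $\omega(r)\le\theta$.
\end{lemma}

\begin{proof}
Otherwise, for each $j\ge2$, there is a counterexample $(u,F,f,x,r)$ with $\theta=1/j$ and $c=j$. Put $A:=E(x,\sigma r)>0$, let $a$ attain the minimum in $E(x,r)$, and define on $B_1$
\begin{gather*}
u_j(y):=\frac{u(x+ry)-u(x)-r\,a\cdot y}{Ar},\qquad f_j(y):=\frac rAf(x+ry),\\
F_j(y,X):=\frac rAF\Bigl(x+ry,\frac ArX\Bigr),\qquad G_j:=(F_j)_{B_1}.
\end{gather*}
Then $F_j$ and $G_j$ satisfy \eqref{ell}, and $u_j$ solves $F_j(y,D^2u_j)=f_j$. Since $E(x,r)<2A$, $\Phi(x,r)<A/j$ and $\omega(r)\le1/j$, we have
\begin{gather*}
|u_j|\le2,\qquad E_{u_j}(0,\sigma)=1,\qquad \|f_j\|_{L^p(B_1)}\to0,\\
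\fint_{B_1}|F_j(y,Y)-G_j(Y)|\,dy\le|Y|/j\quad\text{for every }Y.
\end{gather*}
The $G_j$ are equi-Lipschitz, and Theorem \ref{tools}(b) applies to the $u_j$. Along a subsequence, therefore, $u_j\to h$ and $G_j\to G$ locally uniformly, where $|h|\le2$ and $G$ satisfies \eqref{ell}. For each fixed $Y$, the functions $F_j(\cdot,Y)$ are uniformly bounded and tend to $G(Y)$ in $L^1(B_1)$, hence in $L^p(B_1)$.

We claim that $G(D^2h)=0$ in the viscosity sense. Let $P$ be a quadratic polynomial with Hessian $Y$, and let $B\Subset B_1$ be a ball such that
\[
\max_{\overline B}(h-P)>\max_{\partial B}(h-P).
\]
The functions $g_j:=f_j-F_j(\cdot,Y)+G(Y)$ tend to zero in $L^p(B)$, so the corresponding functions $\psi_j$ of Theorem \ref{tools}(a) tend to zero uniformly. For large $j$, then, $u_j-P-\psi_j$ has a maximum inside $B$. On the other hand,
\[
F_j(y,Y+D^2\psi_j)-f_j\le F_j(y,Y)+g_j-f_j=G(Y)\quad\text{a.e.\ in }B.
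\]
As $u_j$ is a subsolution, $G(Y)\ge0$. If $\varphi\in C^2$ touches $h$ from above at $z$, we take for $P$ its second-order Taylor polynomial plus $\varepsilon|y-z|^2$ and let $\varepsilon\to0$. This shows that $h$ is a subsolution. By symmetry it is also a supersolution, and the claim follows.

Now \eqref{sigma} gives
\[
1=E_{u_j}(0,\sigma)\le E_h(0,\sigma)+\frac2\sigma\|u_j-h\|_{L^\infty(B_\sigma)}\le\frac12+o(1),
\]
a contradiction.
\end{proof}

\begin{remark}[Changing the exponent]\label{exponent}
If $s>n_E$ and $f\in L^p\cap L^s$, then an $L^p$-viscosity solution is an $L^s$-viscosity solution. This is known (see \cite{CKSS}) and is also needed in \cite{DKM}. We include the argument for completeness.

For $s\ge p$ there are fewer test functions, so let $s<p$. If $u$ were not an $L^s$-viscosity subsolution, then after adding a small quadratic to the test function we would have a ball $B\Subset\Omega$, a function $\varphi\in W^{2,s}(B)$ and $\varepsilon>0$ with
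\[
F(x,D^2\varphi)\le f-\varepsilon\ \text{ a.e.\ in }B,\qquad \max_{\overline B}(u-\varphi)>\max_{\partial B}(u-\varphi).
\]
Take $\varphi_j\in C^\infty(\overline B)$ converging to $\varphi$ in $W^{2,s}(B)$, hence uniformly. The functions $g_j:=\min\{0,f-\varepsilon-F(x,D^2\varphi_j)\}$ lie in $L^p(B)$ and tend to zero in $L^s(B)$. By Theorem \ref{tools}(a), used with both exponents, the corresponding $\psi_j$ lie in $W^{2,p}_{\rm loc}(B)$ and tend to zero uniformly. For large $j$, the function $u-\varphi_j-\psi_j$ has an interior maximum, while $F(x,D^2\varphi_j+D^2\psi_j)\le f-\varepsilon$ a.e. This is impossible. Supersolutions are handled by symmetry.
\end{remark}

\section{Proof of results}

\begin{proof}[Proof of Theorem \ref{lorentz}]
The assertion is local and $L(n,1)\subset L^n$. By Remark \ref{exponent} we may therefore assume $p=(n+n_E)/2<n$, so that the constant $\theta$ of Lemma \ref{decay} depends only on $n,\lambda,\Lambda$. Fix an open set $\Omega'\Subset\Omega$ and $0<r<\min\{R_\theta,\dist(\Omega',\partial\Omega)\}$, and put
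\[
r_k:=\sigma^kr,\qquad E_k:=\sup_{x\in\Omega'}E(x,r_k),\qquad \Phi_k:=\sup_{x\in\Omega'}\Phi(x,r_k).
\]
Each $E_k$ is finite because $u$ is continuous.

{\em Step 1: The $\Phi_k$ are summable.} Define $\rho(t)\ge0$ by $|B_{\rho(t)}|=|\{|f|>t\}|$. The hypothesis on $f$ says that $\int_0^\infty\rho\,dt<\infty$. Minkowski's inequality, applied to $|f|=\int_0^\infty\chi_{\{|f|>t\}}\,dt$, gives for every ball
\begin{equation}\label{cake}
\Bigl(\fint_{B_\varrho(x)}|f|^p\,dy\Bigr)^{1/p}\le\int_0^\infty\min\bigl\{1,(\rho(t)/\varrho)^{n/p}\bigr\}\,dt .
\end{equation}
Since $n/p>1$, summing two geometric series yields
\[
\sum_{k\ge0}\Phi_k\le\int_0^\infty\Bigl(\sum_{r_k\le\rho(t)}r_k+\rho(t)\sum_{r_k>\rho(t)}\bigl(\rho(t)/r_k\bigr)^{n/p-1}\Bigr)dt\le c\int_0^\infty\rho(t)\,dt .
\]

{\em Step 2: The $E_k$ are summable.} Lemma \ref{decay} gives $E_{k+1}\le\frac12E_k+c\,\Phi_k$. We add these inequalities for $k<N$, absorb $\frac12\sum_{k<N}E_k$ on the left, and let $N\to\infty$:
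\begin{equation}\label{absorb}
\sum_{k\ge0}E_k\le2E_0+2c\sum_{k\ge0}\Phi_k<\infty .
\end{equation}

{\em Step 3: Difference quotients converge uniformly.} For a unit vector $e$ and $x\in\Omega'$, let
\[
q_k(x):=\frac{u(x+r_ke)-u(x)}{r_k}.
\]
If $a$ attains the minimum in $E(x,r_k)$, then $|q_k(x)-a\cdot e|\le E_k$ and $|q_{k+1}(x)-a\cdot e|\le E_k/\sigma$. Hence
\[
\sup_{\Omega'}|q_{k+1}-q_k|\le2E_k/\sigma .
\]
By the $M$-test, the continuous functions $q_k$ converge uniformly in $\Omega'$. They also converge to $\partial_eu$ in the sense of distributions. Thus $\partial_eu$ is continuous for every $e$, and $u\in C^1(\Omega')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pot}]
Take $\theta$ from Lemma \ref{decay}. The point $x$ is now fixed, and we set
\[
r_k:=\sigma^kr/2,\qquad E_k:=E(x,r_k),\qquad T_m:=\sum_{k\ge m}E_k .
\]
The intervals $(r_k,2r_k)$ are disjoint, so
\[
\sum_{k\ge0}\Phi(x,r_k)\le2^{n/p}\sum_{k\ge0}\int_{r_k}^{2r_k}\Bigl(\fint_{B_\varrho(x)}|f|^p\,dy\Bigr)^{1/p}d\varrho\le2^{n/p}\,\I(x,r).
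\]
As in \eqref{absorb}, we get $T_0\le2E_0+c\,\I(x,r)<\infty$, and so $T_m\to0$. Summing \eqref{dec} over the radii $r_k$ with $k\ge m$ gives $T_{m+1}\le\frac12T_m+c\,\I(x,r)$. Therefore
\begin{equation}\label{tail}
T_m\le c\,2^{-m}\,\frac1r\osc_{B_{r/2}(x)}u+c\,\I(x,r)\qquad\text{for all }m\ge0 .
\end{equation}

Let $a_k$ attain the minimum in $E_k$. The linear function $b\cdot y$ has oscillation $2\varrho|b|$ on a ball of radius $\varrho$, whence
\[
2r_{k+1}|a_{k+1}-a_k|\le r_kE_k+r_{k+1}E_{k+1}.
\]
Thus the $a_k$ converge to some $a$ with $|a-a_m|\le cT_m$, and
\begin{equation}\label{taylor}
\osc_{y\in B_{r_m}(x)}\bigl(u(y)-a\cdot y\bigr)\le c\,r_mT_m .
\end{equation}
Since $T_m$ decreases to zero and $r_{m+1}=\sigma r_m$, this implies
\begin{equation}\label{taylor2}
|u(y)-u(x)-a\cdot(y-x)|\le cT_m|y-x|\qquad\text{for }|y-x|\le r_m .
\end{equation}
Hence $u$ is differentiable at $x$, with gradient $a$. For $m=0$, inequality \eqref{taylor} gives $r|a|\le\osc_{B_{r/2}(x)}u+c\,rT_0$, and \eqref{potosc} follows from \eqref{tail}.

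It remains to pass to the weak gradient. Minkowski's inequality gives
\[
\|\I(\cdot,r)\|_{L^p(\R^n)}\le r\|f\|_{L^p(\Omega)}.
\]
By \eqref{potosc}, \eqref{tail} and \eqref{taylor2}, applied at varying points with small radii, the difference quotients of $u$ are locally bounded in $L^p$. So $u\in W^{1,p}_{\rm loc}(\Omega)$. In proving \eqref{potq} we may assume that its right-hand side is finite. The divergence theorem and \eqref{taylor} give
\[
\Bigl|\fint_{B_{r_m}(x)}Du\,dy-a\Bigr|\le cT_m\to0,
\]
so at a Lebesgue point the value of the weak gradient is $a$. Now \eqref{potq} follows from \eqref{potosc} and Morrey's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
By Theorem \ref{pot}, $u$ is differentiable everywhere. Suppose that $r\le R_\theta$, that $B_r(x_i)\subset\Omega$ for $i=1,2$, and that $0<d=|x_1-x_2|\le r/2$. With $r_k$ as in the previous proof, choose $m$ such that $r_{m+1}<d\le r_m$. Define $\alpha$ by $\sigma^\alpha=1/2$, so that $2^{-m}\le c(d/r)^\alpha$.

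The balls $B_{r_m}(x_1)$ and $B_{r_m}(x_2)$ contain a common ball of radius $r_m/2$. On it, the function $(Du(x_1)-Du(x_2))\cdot y$ has oscillation $r_m|Du(x_1)-Du(x_2)|$. Using \eqref{taylor} and \eqref{tail} at both points, we obtain
\begin{equation}\label{two}
|Du(x_1)-Du(x_2)|\le c\max_{i=1,2}\Bigl[\Bigl(\frac dr\Bigr)^\alpha\frac1r\osc_{B_{r/2}(x_i)}u+\I(x_i,r)\Bigr].
\end{equation}
Letting first $x_2\to x_1$ and then $r\to0$ shows that $Du$ is continuous.

For \eqref{modulus}, put $\kappa:=\min\{1,R_\theta,\dist(\Omega',\partial\Omega'')\}$. If $d^{1-\delta}\ge\kappa/2$, it is enough to bound the left-hand side by $2\|Du\|_{L^\infty(\Omega'')}$. Otherwise $d<1$, and $r:=\kappa d^\delta$ satisfies $2d<r\le\kappa$. We then apply \eqref{two}, together with $\osc_{B_{r/2}(x_i)}u\le r\|Du\|_{L^\infty(\Omega'')}$ and $r\le4d^\delta$.
\end{proof}

\begin{remark}
For $p<n$, integrating \eqref{cake} in $\varrho$ gives
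\[
\sup_x\I(x,r)\le\int_0^\infty\min\Bigl\{r,\frac n{n-p}\,\rho(t)\Bigr\}\,dt .
\]
Together with \eqref{modulus}, this makes the modulus of continuity in Theorem \ref{lorentz} explicit in terms of the distribution function of $f$.
\end{remark}

\end{document}
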